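\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Elementary\\ Depoissonization Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zacharovas proved that the error of the Poisson--Charlier approximation of
order $N$ to the $n$th term of a sequence is at most $33\,n^{(N+1)/2}$ times
the Poisson mean of the absolute forward differences of order $N+1$. We give a
short proof based on one telescoping sum, the unimodality of the binomial
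coefficients and the Cauchy--Schwarz inequality. It replaces $33$ by
$e/\sqrt{N!}$, which is optimal up to a factor polynomial in $N$.

The same sum gives his Ramanujan-type bound for the inverse problem, with
$e^{3/2}$ in place of $33(N+1)$.
\end{abstract}

\noindent\emph{MSC 2020 Subject Classifications}: Primary 41A60;
secondary 33C45, 60E15.

\noindent\emph{Key words}: Depoissonization, Charlier polynomials, summation
by parts, log-concavity, Ramanujan's expansion.

\section{Introduction}
\subsection{Background and motivation}

Consider a real sequence $(A_k)_{k\geqslant0}$ whose Poisson transform
\[
f(x):=e^{-x}\sum_{k=0}^{\infty}A_k\frac{x^k}{k!}
\]
converges on the whole real line. This is our only assumption on the sequence,
and it is in force everywhere below. To depoissonize is to recover the size of
$A_n$ from the behavior of $f$.

Write $\Delta A_k=A_{k+1}-A_k$. By the product rule and termwise
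differentiation, $f'$ is the Poisson transform of $(\Delta A_k)$. Hence
\begin{equation}\label{eq:derivative}
f^{(m)}(x)=e^{-x}\sum_{k=0}^{\infty}\Delta^mA_k\frac{x^k}{k!},
\qquad m\geqslant0,
\end{equation}
and all these power series converge absolutely for every $x$. As in
\cite{Z}, we put
\begin{equation}\label{eq:E}
E\bigl(f^{(m)};r\bigr):=e^{-r}\sum_{k=0}^{\infty}|\Delta^mA_k|\frac{r^k}{k!},
\qquad r\geqslant0.
\end{equation}

The standard approximations to $A_n$ are the partial sums of the
\emph{Poisson--Charlier expansion} $\sum_m f^{(m)}(n)\tau_m(n)/m!$; see
\cite{HFZ}. The polynomials $\tau_m$ are given by
\begin{equation}\label{eq:tau}
\sum_{m=0}^{\infty}\frac{\tau_m(x)}{m!}z^m=\bigl((1+z)e^{-z}\bigr)^x,
\qquad |z|<1.
\end{equation}
For an integer $n\geqslant0$ this agrees with the definition
$\tau_m(n)=n!\,[x^n]\,e^x(x-n)^m$ used in \cite{Z}, since both give
$\tau_m(n)=\sum_{l=0}^m\binom ml\binom nl\,l!\,(-n)^{m-l}$. Here $[x^n]$
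extracts the coefficient of $x^n$.

Jacquet and Szpankowski \cite{JS} control the error of such approximations
through the growth of $f$ in the complex plane. Zacharovas showed that finite
differences of the sequence can be used instead. His main result is the
following.

\begin{thm}[Zacharovas {\cite[Theorem~1.2]{Z}}]\label{thm:Z}
If $n\geqslant2$ and $N\geqslant0$ are integers, then
\[
\left|A_n-\sum_{m=0}^{N}\frac{f^{(m)}(n)}{m!}\tau_m(n)\right|
\leqslant33\,n^{\frac{N+1}{2}}E\bigl(f^{(N+1)};n\bigr).
\]
\end{thm}

The original proof, the only one we know of, extracts coefficients from
Taylor's formula for $f$. Two lemmas turn the remainder into a series of
incomplete integrals of Charlier polynomials
\cite[Lemmas~2.3, 2.4 and Theorem~2.5]{Z}. These integrals are then estimated
by means of a bound for $\tau_m$, a connection formula, a pointwise bound for
Charlier polynomials and a weighted integral bound
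\cite[Lemmas~2.6, 2.7 and Appendix~A]{Z}.

We prove the following stronger statement without any of these steps. No
integral representation occurs, and the only estimate needed for a Charlier
polynomial comes from its known mean square.

\begin{thm}\label{thm:main}
If $n\geqslant1$ and $N\geqslant0$ are integers, then
\begin{equation}\label{eq:main}
\left|A_n-\sum_{m=0}^{N}\frac{f^{(m)}(n)}{m!}\tau_m(n)\right|
\leqslant\frac{e}{\sqrt{N!}}\,n^{\frac{N+1}{2}}E\bigl(f^{(N+1)};n\bigr).
\end{equation}
\end{thm}

Since $e/\sqrt{N!}<33$, this contains Theorem~\ref{thm:Z}. For $N=0$ a separate
argument in \cite[Theorem~2.2]{Z} gives the better constant $2$. For large $N$
there is little left to gain.

\begin{prop}\label{prop:lower}
Fix $N\geqslant0$. If \eqref{eq:main} holds for all sequences and all
$n\geqslant2$ with a constant $c$ in place of $e/\sqrt{N!}$, then
$c\geqslant1/\sqrt{(N+3)!}$.
\end{prop}

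The idea of the proof of Theorem~\ref{thm:main} is that $A_n$ and its
approximation are Poisson averages of a single function $F(i,j)$, one over the
first variable and the other over the second. We compare $F(k,n)$ with $F(n,k)$
by walking along the antidiagonal that joins the two points. Each step
contributes one product, and the product of the two Poisson weights only grows
toward the middle of the antidiagonal.

\begin{rem}
The ingredients are classical. The telescoping identity \eqref{eq:telescope}
is a finite-difference form of the integration by parts behind Darboux's
formula \cite[\S7.1]{WW}; for generalizations of the Euler--Maclaurin formula
in this spirit see \cite{Fort,BCM,CH}. Telescoping along paths and comparing
weights is a standard way to prove Poincar\'e inequalities \cite{DS}, and so is
the use of log-concavity in one dimension; see, for example, \cite{DJ}. The
$L^1$ bound for Charlier polynomials obtained from their orthogonality appears
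in \cite[Section~2.2]{ZH}. With \cite{Z} we share the plan of bounding the
contribution of each $\Delta^{N+1}A_j$ by a multiple of its Poisson weight, and
the final use of Stirling's bound. Our contribution is to combine these tools
so that the remainder is majorized by a product of two Poisson means.
\end{rem}

\subsection{The inverse problem and Ramanujan's expansion}

Ramanujan expanded the Poisson transform of a smooth sequence in terms of the
derivatives of an interpolating function; see \cite[pp.~57--58]{Berndt} and
\cite{Yu}. Zacharovas \cite[Theorem~1.6]{Z} found a version that uses only
finite differences. It is the next inequality, for $n\geqslant2$ and with the
constant $33(N+1)$. He obtains it by applying the direct estimate to each of
$f,f',\ldots,f^{(N)}$ and inverting the resulting system. For us it is a second
instance of the same summation inequality, and the constant does not grow
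with~$N$.

\begin{thm}\label{thm:reverse}
If $n\geqslant1$ and $N\geqslant0$ are integers, then
\[
\left|f(n)-\sum_{m=0}^{N}\frac{\Delta^mA_n}{m!}\tau_m(-n)\right|
\leqslant e^{3/2}\,n^{\frac{N+1}{2}}E\bigl(f^{(N+1)};n\bigr).
\]
\end{thm}

Section~\ref{sec:direct} contains the whole proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:reverse} is derived in Section~\ref{sec:reverse}.
Appendix~\ref{app} proves a moment bound used there, and also
Proposition~\ref{prop:lower}.

\section{The direct depoissonization estimate}\label{sec:direct}

Fix integers $n\geqslant1$ and $N\geqslant0$. Let $\eta$ be a Poisson random
variable with mean $n$, and put $p_k:=\mathbb P(\eta=k)=e^{-n}n^k/k!$. Then
\eqref{eq:derivative} and \eqref{eq:E} read
\[
f^{(m)}(n)=\mathbb E\,\Delta^mA_\eta,
\qquad
E\bigl(f^{(N+1)};n\bigr)=\mathbb E\,\bigl|\Delta^{N+1}A_\eta\bigr|.
\]

\subsection{A summation inequality}

\begin{lem}\label{lem:key}
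Let $Q_0=1,Q_1,\ldots,Q_N$ be polynomials such that
$Q_m(x+1)-Q_m(x)=Q_{m-1}(x)$ for $1\leqslant m\leqslant N$, and put
\[
F(i,j):=\sum_{m=0}^{N}Q_m(i)\,\Delta^mA_j,\qquad i,j\geqslant0.
\]
Then
\[
p_{n-1}\,\bigl|\mathbb EF(\eta,n)-\mathbb EF(n,\eta)\bigr|
\leqslant\mathbb E|Q_N(\eta)|\cdot\mathbb E\bigl|\Delta^{N+1}A_\eta\bigr|.
\]
\end{lem}

\begin{proof}
Subtracting $F(i,j)$ from each of $F(i,j+1)$ and $F(i+1,j)$, we find
\[
\begin{aligned}
F(i,j+1)-F(i+1,j)
&=\sum_{m=0}^{N}Q_m(i)\Delta^{m+1}A_j-\sum_{m=1}^{N}Q_{m-1}(i)\Delta^mA_j\\
&=Q_N(i)\,\Delta^{N+1}A_j.
\end{aligned}
\]
For $k\geqslant0$, sum this identity over the integer points of
\[
D_k:=\bigl\{(i,j):\ i+j=n+k-1,\quad\min(k,n)\leqslant i<\max(k,n)\bigr\}.
\]
The left side telescopes, and we obtain
\begin{equation}\label{eq:telescope}
F(k,n)-F(n,k)=\operatorname{sgn}(n-k)\sum_{(i,j)\in D_k}Q_N(i)\,\Delta^{N+1}A_j.
\end{equation}

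Let $(i,j)\in D_k$ and $s=n+k-1$. Then $i$ lies between $k$ and $s-k=n-1$,
endpoints included. The binomial coefficients are symmetric and unimodal, so
$\binom sk\leqslant\binom si$. Multiplying by $e^{-2n}n^s/s!$ gives
\begin{equation}\label{eq:weights}
p_{n-1}\,p_k\leqslant p_i\,p_j.
\end{equation}
The sets $D_k$ lie on different antidiagonals and are therefore disjoint. Thus
\eqref{eq:telescope} and \eqref{eq:weights} yield
\[
p_{n-1}\sum_{k\geqslant0}p_k\,|F(k,n)-F(n,k)|
\leqslant\sum_{i,j\geqslant0}p_i\,|Q_N(i)|\cdot p_j\,|\Delta^{N+1}A_j|.
\]
The right side is $\mathbb E|Q_N(\eta)|\cdot\mathbb E|\Delta^{N+1}A_\eta|$, and
the lemma follows from the triangle inequality.
\end{proof}

\subsection{The Poisson--Charlier estimate}

We apply Lemma~\ref{lem:key} to the Charlier polynomials, normalized by
\begin{equation}\label{eq:charlier}
\sum_{m=0}^{\infty}P_m(x)z^m=(1+z)^xe^{-nz}.
\end{equation}
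Their orthogonality is classical \cite[\S2.81]{Szego} and can be checked in one
line. We have
\[
\mathbb E\bigl[(1+z)^\eta e^{-nz}\,(1+w)^\eta e^{-nw}\bigr]
=e^{n((1+z)(1+w)-1)-nz-nw}=e^{nzw}.
\]
Coefficients may be compared under the expectation, because the triple series
is majorized by
$e^{n|z|+n|w|}\,\mathbb E\bigl[(1+|z|)^\eta(1+|w|)^\eta\bigr]<\infty$. Hence
\begin{equation}\label{eq:orth}
\mathbb E\,P_l(\eta)P_m(\eta)=
\begin{cases}n^m/m!,&l=m,\\0,&l\ne m.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $x$ by $x+1$ multiplies \eqref{eq:charlier} by $1+z$, so
$P_m(x+1)-P_m(x)=P_{m-1}(x)$ for $m\geqslant1$. Also $P_0=1$, so we may take
$Q_m=P_m$ in Lemma~\ref{lem:key}. By \eqref{eq:orth} with $l=0$ we have
$\mathbb EP_m(\eta)=0$ for $m\geqslant1$, and by \eqref{eq:tau} we have
$P_m(n)=\tau_m(n)/m!$. Therefore
\[
\mathbb EF(\eta,n)=A_n,
\qquad
\mathbb EF(n,\eta)=\sum_{m=0}^{N}\frac{f^{(m)}(n)}{m!}\tau_m(n).
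\]
The Cauchy--Schwarz inequality and \eqref{eq:orth} give
$\mathbb E|P_N(\eta)|\leqslant\sqrt{n^N/N!}$. Finally, Stirling's bound states
that
\begin{equation}\label{eq:stirling}
\frac1{p_{n-1}}=\frac{n!\,e^n}{n^n}\leqslant e\sqrt n.
\end{equation}
(Indeed, $n!\,e^nn^{-n-1/2}$ equals $e$ at $n=1$, and it decreases because
$\log(1+1/n)>1/(n+\frac12)$.) Substituting these facts into
Lemma~\ref{lem:key} gives \eqref{eq:main}.
\end{proof}

\section{Reverse depoissonization}\label{sec:reverse}

We keep the notation of Section~\ref{sec:direct} and replace the Charlier
polynomials by Newton's polynomials $\binom{x-n}{m}$. Their first two moments
are described by the next lemma, which is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:newton}
For every integer $m\geqslant0$,
\[
\mathbb E\binom{\eta-n}{m}=\frac{\tau_m(-n)}{m!},
\qquad
\mathbb E\left[\binom{\eta-n}{m}^{2}\right]\leqslant e\,n^m.
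\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
By Pascal's rule, Lemma~\ref{lem:key} applies to $Q_m(x)=\binom{x-n}{m}$. Now
$Q_m(n)=0$ for $m\geqslant1$, so $F(n,k)=A_k$. Together with
Lemma~\ref{lem:newton} this gives
\[
\mathbb EF(n,\eta)=f(n),
\qquad
\mathbb EF(\eta,n)=\sum_{m=0}^{N}\frac{\Delta^mA_n}{m!}\tau_m(-n).
\]
The same lemma and the Cauchy--Schwarz inequality give
$\mathbb E|Q_N(\eta)|\leqslant e^{1/2}n^{N/2}$. The theorem now follows from
Lemma~\ref{lem:key} and \eqref{eq:stirling}.
\end{proof}

\begin{appendices}
\section{Further properties of the polynomials
\texorpdfstring{$\tau_m$ and $P_m$}{tau and P}}\label{app}

Nothing in this appendix is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:newton}]
Put $t_r:=\tau_r(-n)/r!$. Comparing coefficients in
\[
(1+z)^{x-n}=\bigl((1+z)e^{-z}\bigr)^{-n}\cdot(1+z)^xe^{-nz}
\]
gives $\binom{x-n}{m}=\sum_{l=0}^{m}t_{m-l}P_l(x)$. By \eqref{eq:orth}, the
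mean of $\binom{\eta-n}{m}$ is $t_m$, and its mean square is
$\sum_{l=0}^{m}t_{m-l}^2\,n^l/l!$. It therefore suffices to show that
$|t_r|\leqslant n^{r/2}$.

For this we use the majorization of Hwang, Li and Zacharovas
\cite[Section~5.3]{HLZ}. Since $n\leqslant n^{q/2}$ for $q\geqslant2$, the
coefficients of
\[
\sum_{r\geqslant0}t_r(-z)^r=\exp\Bigl(n\sum_{q\geqslant2}\frac{z^q}{q}\Bigr)
\]
are nonnegative and do not exceed those of
\[
\exp\Bigl(\sum_{q\geqslant1}\frac{(\sqrt n\,z)^q}{q}\Bigr)
=\frac1{1-\sqrt n\,z}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $2M$ be the even number among $N+1$ and $N+2$. Given $n\geqslant2$, take
$A_k=P_{2M}(k)$. Then $\Delta^mA_k=P_{2M-m}(k)$ for $m\leqslant2M$. By
\eqref{eq:orth}, $f^{(m)}(n)=0$ for $m\leqslant N$, and
\[
E\bigl(f^{(N+1)};n\bigr)=\mathbb E|P_{2M-N-1}(\eta)|\leqslant n^{(2M-N-1)/2}.
\]
The assumed inequality thus implies $c\geqslant n^{-M}|P_{2M}(n)|$. Replacing
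$z$ by $z/\sqrt n$ in \eqref{eq:charlier}, we see that
\[
n^{-M}P_{2M}(n)
=[z^{2M}]\exp\Bigl(-\frac{z^2}{2}+\frac{z^3}{3\sqrt n}-\frac{z^4}{4n}+\cdots\Bigr)
\longrightarrow\frac{(-1)^M}{2^MM!}
\]
as $n\to\infty$. Hence $c\geqslant1/(2^MM!)$. It remains to note that
\[
(2^MM!)^2=(2\cdot4\cdots2M)^2\leqslant(2M+1)!\leqslant(N+3)!.
\qedhere
\]
\end{proof}
\end{appendices}

\begin{thebibliography}{99}

\bibitem{Berndt}
B.~C. Berndt, \emph{Ramanujan's Notebooks, Part~I}, Springer, New York, 1985.

\bibitem{BCM}
J.~M. Borwein, N.~J. Calkin and D.~Manna, Euler--Boole summation revisited,
\emph{Amer. Math. Monthly} \textbf{116} (2009), 387--412.

\bibitem{CH}
S.~A. Carrillo and M.~Hurtado, Appell and Sheffer sequences: on their
characterizations through functionals and examples, \emph{C. R. Math. Acad.
Sci. Paris} \textbf{359} (2021), 205--217.

\bibitem{DJ}
F.~Daly and O.~Johnson, Bounds on the Poincar\'e constant under negative
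dependence, arXiv:0801.2112.

\bibitem{DS}
P.~Diaconis and D.~Stroock, Geometric bounds for eigenvalues of Markov chains,
\emph{Ann. Appl. Probab.} \textbf{1} (1991), 36--61.

\bibitem{Fort}
T.~Fort, Generalizations of the Bernoulli polynomials and numbers and
corresponding summation formulas, \emph{Bull. Amer. Math. Soc.} \textbf{48}
(1942), 567--574.

\bibitem{HFZ}
H.-K. Hwang, M.~Fuchs and V.~Zacharovas, Asymptotic variance of random
symmetric digital search trees, \emph{Discrete Math. Theor. Comput. Sci.}
\textbf{12} (2010), no.~2, 103--166.

\bibitem{HLZ}
H.-K. Hwang, C.-Y. Li and V.~Zacharovas, Elementary asymptotics for the
Stirling numbers of the second kind: the central range, arXiv:2605.29633
(2026).

\bibitem{JS}
P.~Jacquet and W.~Szpankowski, Analytical depoissonization and its
applications, \emph{Theoret. Comput. Sci.} \textbf{201} (1998), 1--62.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical
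Society, Providence, 1975.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed.,
Cambridge University Press, 1927.

\bibitem{Yu}
Y.~Yu, On an asymptotic series of Ramanujan, arXiv:0904.1226 (2009).

\bibitem{Z}
V.~Zacharovas, An elementary approach to depoissonization, arXiv:2511.14324
(2025).

\bibitem{ZH}
V.~Zacharovas and H.-K. Hwang, A Charlier--Parseval approach to Poisson
approximation and its applications, arXiv:0810.4756 (2008).

\end{thebibliography}

\end{document}
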